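\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\Sing}{\mathfrak S}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Zero repulsion by excess rank]{Zero Repulsion by Excess Rank over Function Fields and a Question of S. J. Miller}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller asked which random matrix ensemble describes the zeros of those elliptic curves in a family whose rank exceeds the generic rank by $\nu\ge2$. We answer this, for every possible $\nu$, for elliptic curves over $\F_p(t)$ whose minimal model is an ordinary K3 surface with irreducible fibres. As $p\to\infty$ the zeros equidistribute, with a power saving, in a Jacobi ensemble in which the density of the lowest zero vanishes to order $\nu+1$. Both of the models proposed in the literature therefore fail in this setting. In particular, conditioning Haar measure on the rank gives the wrong order, $2\nu$.
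\end{abstract}

\maketitle

\section{Introduction}

The experiments of S. J. Miller \cite{Mi} show that the lowest zero of an elliptic curve $L$-function is pushed away from the central point, and that the effect grows with the rank. They also show that the origin of the rank matters. Curves of rank two repel more strongly when they occur sporadically, in a family of generic rank zero, than when they come from a family of generic rank two. Miller asked for the random matrix model that governs the sporadic curves, both at finite conductor and in the limit \cite[\S3]{Mi}.

Two answers have been proposed. Suppose that an orthogonal matrix has $k$ eigenvalues different from $1$, and put $m=\lfloor k/2\rfloor$. These eigenvalues are $e^{\pm i\theta_j}$ with $0<\theta_1\le\dots\le\theta_m\le\pi$, together with $-1$ if $k$ is odd. Let $\mu_\alpha$ be the probability measure proportional to
\begin{equation}\label{jacobi}
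\prod_{i<j}(\cos\theta_i-\cos\theta_j)^2\prod_{j=1}^m(1-\cos\theta_j)^{\alpha}(1+\cos\theta_j)^{k-2m}\,d\theta_j .
\end{equation}
Write $\nu$ for the excess of the rank over the generic rank. In the \emph{independent model} the additional central zeros are ignored by the others, so that $\alpha$ is $0$ or $1$ according to the parity of $\nu$. In the \emph{interaction model} of Snaith \cite{Sn} and Due\~nez and Miller \cite{Mi}, Haar measure is conditioned to have $\nu$ eigenvalues at $1$, and this gives $\alpha=\nu$. The difficulty in deciding between them is that the curves with $\nu\ge2$ should have density zero, and so are invisible in averages over the family.

We shall determine the true law in a function field family. Let $p\ge5$ be prime, let $K=\F_p(t)$, and consider
\[
E:\ y^2=x^3+a(t)x+b(t),\qquad \deg a\le8,\quad\deg b\le12 .
\]
Regarding $a$ and $b$ as binary forms of degrees $8$ and $12$ gives a Weierstrass surface $X\to\mathbb P^1$, which we assume to be smooth. Then $X$ is a K3 surface, the conductor of $E$ has degree $24$, and
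\[
L(s,E)=\det(1-p^{1/2-s}\Theta_E),\qquad \Theta_E\in O(20).
\]
The group $E(K)$ is an even lattice under the height pairing \cite{Sh}, and its rank is the order of vanishing of $L(s,E)$ at $s=1/2$ \cite{AS}. We also assume that $X$ is ordinary, which means that $\tr\Theta_E\notin\Z$ and forces the rank to be at most $18$. Our two assumptions hold for a proportion $1-o(1)$ of all pairs $(a,b)$.

To allow for generic rank, we fix a positive definite even lattice $N$ of rank $r_0\le8$ with no roots (vectors of norm $2$). Let $\FF_p(N)$ be the set of pairs $(a,b)$ as above, together with a primitive isometric embedding $\phi:N\to E(K)$. Taking $N=0$ gives the full family. Let $\FF_p^\nu(N)$ be the subset on which $E$ has rank $r_0+\nu$, put $k=20-r_0-\nu$, and write $\theta(E)=(\theta_1,\dots,\theta_m)$ for the angles of $\Theta_E$.

\begin{theorem}\label{main}
Suppose that $\nu\ge2$ and $r_0+\nu\le18$. There is $\delta>0$ such that, for all large primes $p$, the set $\FF_p^\nu(N)$ is nonempty and
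\[
\frac{|\{E\in\FF_p^\nu(N)\,:\,\theta(E)\in A\}|}{|\FF_p^\nu(N)|}=\mu_{(\nu+1)/2}(A)+O_N(p^{-\delta})
\]
uniformly over boxes $A\subset[0,\pi]^m$. In particular, the limiting density of the lowest noncentral zero vanishes at the origin to order exactly $\nu+1$.
\end{theorem}

Thus the $r_0$ zeros forced by the family contribute nothing to the exponent, and each excess zero after the first contributes half of what the interaction model predicts. For rank two curves in the full family the density behaves like $\theta^3$, while the two models give $\theta^0$ and $\theta^4$. Likewise, the limiting probability that $\prod_j(2-2\cos\theta_j)$, the normalised leading Taylor coefficient, is less than $x$ has order $x^{\nu/2+1}$ as $x\to0$. The prediction of \cite{Sn} is $x^{\nu+1/2}$.

\subsection{Relation to the Katz-Sarnak heuristics and to discretisation}

When $N=0$ and $\nu\le1$, the limit law is $\mu_\nu$. This follows from Deligne's equidistribution theorem \cite{KS}, because the monodromy group is the full orthogonal group \cite{dJF}. Over $\Q$, Miller \cite{Mi2} showed that generic rank follows the independent model for a restricted class of test functions. Neither method reaches $\nu\ge2$. Indeed, our proof gives
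\begin{equation}\label{size}
|\FF^\nu_p(N)|=p^{22-r_0-(\nu-1)/2+o(1)},
\end{equation}
so that already for $N=0$ and $\nu=2$ the subfamily is about the size of the error term in Deligne's theorem. The exponent in \eqref{size} agrees with the discretisation heuristics of \cite{CKRS,PPVW}. We know of no earlier theorem that tests the interaction model on curves of excess rank.

Marshall \cite{Ma} proved under GRH that the discreteness of central values creates a gap of size $|d|^{-1/4+o(1)}$ at the central point for quadratic twists of rank zero, and for a class of twists of rank one. The excised ensemble of \cite{DHKMS} builds in the same effect. Marshall suggested that this gap should alter the limiting distribution of the lowest zero. Our family has a gap of the same kind in every rank: the number $2p\prod_j(2-2\cos\theta_j)$ is a positive integer, so $\theta_1\gg p^{-1/2}$. In ranks zero and one it leaves no trace in the limit. Theorem \ref{main} shows that integrality does change the limit as soon as $\nu\ge2$.

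The mechanism can be seen heuristically for pairs of isogenous elliptic curves over $\F_p$. Roughly $\sqrt p\sin\varphi$ curves have a given trace $2\sqrt p\cos\varphi$. Squaring and summing over integer traces gives the measure $\sin^3\varphi\,d\varphi$, whereas conditioning two Sato-Tate angles to agree gives $\sin^4\varphi\,d\varphi$. Class number counts of this kind were used by Achter and Howe \cite{AH} to estimate the number of split abelian surfaces, and theirs is the closest earlier work that we know.

In our proof the class numbers are replaced by a count of $k\times k$ matrices of determinant $p$. (For $k=2$ such matrices are counted, on average over $p$, in \cite{MX}.) We reach it by combining Taelman's description of ordinary K3 surfaces \cite{Ta} with Wall's parametrisation of isometries \cite{Wa} and Siegel's mass formula. The matrices contribute $1$ to the exponent $\alpha$, and the masses of the Mordell-Weil lattices contribute $(\nu-1)/2$.

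The argument depends on the Torelli theorem. It proves nothing about larger conductors, non-ordinary surfaces, or curves over $\Q$. We conjecture that $\alpha=(\nu+1)/2$ is also the correct exponent over $\Q$, so that the low zeros there follow the Bessel kernel of order $\nu/2$ rather than $\nu-1/2$.

\section{Proof of Theorem \ref{main} when $\nu\ge3$}

Everything in this section applies to all $\nu\ge2$, except for the proof of Lemma \ref{truncate}. That proof is completed for $\nu=2$ in section \ref{twosect}. Throughout, $p$ is large, and implied constants may depend on $N$ and $\epsilon$. The \emph{mass} of a set with a group action is the sum over orbits of the reciprocal of the order of the stabiliser.

Let $\Lambda$ be the even unimodular lattice of signature $(18,2)$. For $\gamma\in O(\Lambda\otimes\Q)$, let $\Lambda^\gamma$ and $\Lambda_\alg$ be the sublattices of vectors fixed by $\gamma$ and by some power of $\gamma$ respectively. We call $\gamma$ \emph{admissible} if
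\begin{itemize}
\item[(i)] $[\Lambda:\Lambda\cap\gamma\Lambda]=p$;
\item[(ii)] $\gamma$ is semisimple, with eigenvalues on the unit circle;
\item[(iii)] $\Lambda_\alg$ is positive definite.
\end{itemize}
By (i), $p\wedge^j\gamma$ preserves $\wedge^j\Lambda$ for all $j$, so the characteristic polynomial $P$ satisfies $pP\in\Z[x]$. Gauss's lemma, Kronecker's theorem and (iii) now show that $P$ is a product of cyclotomic polynomials and exactly one other irreducible factor $P_{\rm tr}$, which occurs once. In particular, the form is definite on the real eigenspace belonging to each pair $e^{\pm i\theta}$. A \emph{pair} $(\gamma,\phi)$ will mean an admissible $\gamma$ with a primitive isometric embedding $\phi:N\to\Lambda^\gamma$. The group $O(\Lambda)$ acts on pairs.

\begin{prop}\label{dictionary}
The number of members of $\FF_p(N)$ for which $\Theta_E$ has characteristic polynomial $P$ is
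\[
(p-1)\,|PGL_2(\F_p)|\cdot\frac{2}{\deg P_{\rm tr}}
\]
times the mass of the pairs for which $\gamma$ has characteristic polynomial $P$, $\tr\gamma\notin\Z$, and $\Lambda_\alg$ has no roots. Moreover, an admissible $\gamma$ with $\tr\gamma\notin\Z$ preserves $\Lambda_\alg$.
\end{prop}

Next, let $B\in GL_k(\Q)$ satisfy $x^\top Bx\in\Z$ for all $x\in\Z^k$. Its reduction modulo $\Z$ is an alternating form $\omega_B:\Z^k\times\Z^k\to\Q/\Z$, whose kernel has square index $n(B)^2$. Put
\[
S=B+B^\top,\qquad \gamma_B=-B^{-1}B^\top=1-B^{-1}S .
\]
Then $S$ is an even integral form, and $\gamma_B$ is an isometry of it. Let $\BB$ be the set of such $B$ for which $S$ has signature $(k-2,2)$, $n(B)^2|\det B|=p$, and $\gamma_B$ satisfies (ii) and (iii) on $(\Z^k,S)$. A \emph{class} in $\BB$ is an orbit of $GL_k(\Z)$, acting by $B\mapsto g^\top Bg$. On $\BB$ we have
\begin{equation}\label{detS}
1\le\det S=\frac{p}{n(B)^2}\det(1-\gamma_B)\ll\frac p{n(B)^2}.
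\end{equation}

\begin{prop}\label{wall}
In this statement $N$ may be any positive definite even lattice, of any rank $r_0$ with $\nu=20-k-r_0\ge1$. An admissible $\gamma$ for which $\Lambda^\gamma$ has rank $20-k$ determines a class in $\BB$, with $((\Lambda^\gamma)^\perp,\gamma)\simeq((\Z^k,S),\gamma_B)$. The pairs that give the class of $B$ have mass $W(S)/|\Aut B|$, where
\begin{equation}\label{siegel}
W(S)=\kappa\,(\det S)^{(\nu-1)/2}\,\Sing(S),\qquad \Sing(S)=\prod_\ell\beta_\ell(S)\ll p^\epsilon .
\end{equation}
Here $\kappa>0$ depends only on $N$ and $k$, and the $\beta_\ell$ are the local densities of Lemma \ref{local}.
\end{prop}

For $B\in\BB$, let $H_B$ be the positive definite form that makes the real eigenspaces of $\gamma_B$ orthogonal and equals $\pm S/(2\sin(\theta/2))$ on the one with angle $\theta$. As $B=S(1-\gamma_B)^{-1}$, the matrix $H_B^{-1}B$ lies in $SO(H_B)$. In particular $\det B=\det H_B>0$. Let $t_1\le\dots\le t_k$ be the successive minima of $\Z^k$ for the norm $|x|=(x^\top H_Bx)^{1/2}$, and put $\hgt(B)=t_k/t_1$.

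\begin{prop}\label{tail}
For $n,Y\ge1$, the number of classes in $\BB$ with $n(B)=n$ and $\hgt(B)\ge Y$ is
\[
\ll p^{k-1+\epsilon}\,n^{-1}\left(Y^{-1}+(p/n^2)^{-1/2k}\right).
\]
In particular, there are $O(p^{k-1+\epsilon})$ classes in all.
\end{prop}

Call $B$ \emph{generic} if $\tr\gamma_B\notin\Z$ and $\deg P_{\rm tr}=2m$, and set $\lambda=k-1+(\nu-1)/2$.

\begin{prop}\label{bulk}
Let $Y=p^\eta$, with $\eta>0$ fixed and sufficiently small, and consider the classes with $n(B)\le Y$ and $\hgt(B)\le Y$. There are $\delta>0$ and $\mathfrak c_p=p^{\lambda+o(1)}$ such that, for every box $A$, the sum of $W(S)/|\Aut B|$ over the generic classes whose angles lie in $A$ is
\[
\mathfrak c_p\,\mu_{(\nu+1)/2}(A)+O(p^{\lambda-\delta}).
\]
The sum over the classes that are not generic is $O(p^{\lambda-\delta})$.
\end{prop}

We deduce Theorem \ref{main} from these four statements. By \eqref{detS}, \eqref{siegel} and Proposition \ref{tail}, the pairs with $n(B)>Y$ or $\hgt(B)>Y$ have mass
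\[
\ll p^{\lambda+\epsilon}\Big(\sum_{n>Y}n^{-\nu}+\sum_{n\le Y}n^{-\nu}\big(Y^{-1}+(p/n^2)^{-1/2k}\big)\Big)\ll p^{\lambda+\epsilon}Y^{-1}.
\]
We discard these pairs and those that are not generic. Suppose that one of the remaining pairs has a root $v\in\Lambda_\alg$. By genericity $\gamma^2v=v$.

If $\gamma v\ne v$, then $w=v-\gamma v$ is a nonzero vector of $(\Lambda^\gamma)^\perp$ with $\gamma w=-w$, and $|w|^2=(w,w)/2\le4$. This is impossible, as $t_1\gg(p/Y^2)^{1/2k}/Y$.

If $\gamma v=v$, then $v\notin\phi(N)\otimes\Q$, because $\phi(N)$ is primitive and has no roots. So $\phi$ extends to a primitive embedding in $\Lambda^\gamma$ of one of finitely many lattices $N'\supset N$ of rank $r_0+1$. Applying Proposition \ref{wall} to $N'$, we see that such pairs have total mass $\ll p^{k-1+\epsilon}p^{(\nu-2)/2}=p^{\lambda-1/2+\epsilon}$.

After decreasing $\delta$, Proposition \ref{dictionary} therefore gives
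\[
|\{E\in\FF_p^\nu(N):\theta(E)\in A\}|=\frac{(p-1)|PGL_2(\F_p)|}{m}\left(\mathfrak c_p\,\mu_{(\nu+1)/2}(A)+O(p^{\lambda-\delta})\right).
\]
This implies both Theorem \ref{main} and \eqref{size}.

\subsection{Proof of Proposition \ref{dictionary}}

Fix an embedding $\iota:\Z_p\to\mathbb C$, and write $\HH$ for the hyperbolic plane. The main theorem of \cite{Ta} is unconditional when $p\ge5$ and the geometric Picard lattice contains $\HH$. It identifies the groupoid of such ordinary K3 surfaces over $\F_p$ with the groupoid of the following triples $(V,\gamma,\mathcal K)$.
\begin{itemize}
\item[(a)] $V$ is even unimodular of signature $(3,19)$, and $\gamma\in O(V\otimes\Q)$ satisfies (ii).
\item[(b)] $p\gamma V\subset V$, and $V\otimes\Z_p=V^{-1}\oplus V^0\oplus V^1$, with ranks $1,20,1$ and $\gamma V^s=p^sV^s$.
\item[(c)] The real plane with complexification $(V^{-1}\oplus V^1)\otimes_\iota\mathbb C$ is positive definite.
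\item[(d)] $V_\alg$ contains $\HH$, and $\mathcal K$ is a $\gamma$-stable component of the set of vectors of positive square in $V_\alg\otimes\R$ that are orthogonal to no $(-2)$-vector of $V_\alg$.
\end{itemize}
Here $p\gamma$ is the Frobenius on $H^2$, $V_\alg$ is the geometric Picard lattice, and $\mathcal K$ is the ample cone. We have written out condition (c), which is implicit in the use of the Torelli theorem in \cite{Ta}: the plane in question is the period plane of the canonical lift. Compare \cite[\S2]{BT}.

On one of our surfaces, the fibre $f$ and zero section $\sigma$ span a copy of $\HH$ fixed by $\gamma$, so $V=\HH\oplus\Lambda(-1)$. The class $\sigma+3f$ is ample, so $\Lambda_\alg$ is positive definite and has no roots.

Conversely, suppose that $\Lambda_\alg$ has these two properties. A vector $xf+y\sigma+v$ with $v\in\Lambda_\alg$ that is orthogonal to $\sigma+3f$ has square $-4y^2-(v,v)\ne-2$. Hence $\sigma+3f$ determines a chamber $\mathcal K$, which is $\gamma$-stable. On the resulting surface $f$ and $\sigma$ have degree one for an ample class. They are therefore the classes of an elliptic pencil with irreducible fibres and of a section, both defined over $\F_p$, and the surface is a smooth Weierstrass model.

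In this correspondence $E(K)=\Lambda^\gamma$ by \cite{Sh}. The pairs $(a,b)$ giving the same $(X,f,\sigma)$ form one orbit of $\Aut(\mathbb P^1,\mathcal O(2))$, a group of order $(p-1)|PGL_2(\F_p)|$, with stabiliser $\Aut(X,f,\sigma)$.

Condition (b) clearly implies (i) and $\tr\gamma\notin\Z$. For the converse, these two conditions say that $p\gamma$ is integral, with reduction modulo $p$ of rank one and nonzero trace. So $\gamma$ has a simple eigenvalue $\pi\in\Q_p$ of valuation $-1$, and its eigenline $V^{-1}$ has a complement in $V\otimes\Z_p$ spanned rationally by the other eigenspaces. This complement is $(V^1)^\perp$, where $V^1$ is the eigenline of $\pi^{-1}$. Hence $V^{-1}\oplus V^1$ is unimodular and splits off. It accounts for the whole index in (i), so $\gamma$ preserves its orthogonal complement $V^0$. This gives (b). As $\Lambda_\alg\subset V^0$, it also gives the last claim of the proposition.

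Finally, (c) says that the negative eigenplane of $\gamma$ in $\Lambda\otimes\R$ belongs to $\iota(\pi)^{\pm1}$. As $\iota$ varies, $\iota(\pi)$ runs over all complex roots of $P_{\rm tr}$, while the number of surfaces does not change. The $\frac12\deg P_{\rm tr}$ possible positions of the negative plane therefore carry equal mass, and the proposition follows.

\subsection{Proof of Proposition \ref{wall}}

Let $T=(\Lambda^\gamma)^\perp$, choose a basis of $T$, and let $S$ be its Gram matrix. The Wall form of $\gamma$ is $B=S(1-\gamma|_T)^{-1}$. From $(1-\gamma)^{-1}+(1-\gamma^{-1})^{-1}=1$ we get $B+B^\top=S$, and then $\gamma|_T=\gamma_B$. Conversely, $B$ and a primitive isometric embedding $x:(\Z^k,S)\to\Lambda$ define an isometry $\gamma$, equal to $\gamma_B$ on the image and to $1$ on its orthogonal complement.

Let $\varpi:\Lambda\to\Z^k$ be given by pairing with the basis of $T$. It is onto, because $T$ is primitive and $\Lambda$ is unimodular. Since $(1-\gamma)v=B^{-1}\varpi(v)$, we have
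\begin{equation}\label{index}
[\Lambda:\Lambda\cap\gamma\Lambda]=[\Lambda:\Lambda\cap\gamma^{-1}\Lambda]=[\Z^k:\Z^k\cap B\Z^k]=n(B)^2|\det B| .
\end{equation}
So $\gamma$ is admissible exactly when $B\in\BB$. The required mass is thus $W(S)/|\Aut B|$, where $W(S)$ is the mass under $O(\Lambda)$ of the primitive isometric embeddings $x$ and $\phi$ with orthogonal images.

These are the representations of $S\oplus N$ by $\Lambda$ that satisfy a local condition at each prime. The lattice $\Lambda$ is alone in its genus, and the real stabiliser of a representation is the compact group $O(\nu)$. Siegel's theorem \cite{Si}, in the adelic form of \cite{We}, states that $W(S)$ times the volume of this stabiliser is a constant multiple of $\prod_\ell\beta_\ell(S)$. Here $\beta_\ell(S)$ is the volume of the set of such $(x,\phi)$ over $\Z_\ell$, all volumes are computed with the gauge form of the Gram map, and the primes are taken in increasing order. Replacing $x$ by $xg$ with $g\in GL_k(\R)$ multiplies the gauge form by $|\det g|^{20-(k+r_0+1)}=|\det g|^{\nu-1}$. The volume of the stabiliser is therefore proportional to $(\det S)^{-(\nu-1)/2}$. This proves the formula in \eqref{siegel}. The bound there follows from the next lemma and $L(1,\chi)\ll\log p$.

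\begin{lemma}\label{local}
If $\ell\mid2\det N$, then $\beta_\ell(S)$ depends only on $S$ modulo a fixed power of $\ell$, and is positive whenever some $(x,\phi)$ exists over $\Z_\ell$. If $\ell\nmid2\det N$, it depends only on $S$ modulo $\ell$. In that case, if $c$ is the corank of $S$ modulo $\ell$, we have
\[
\beta_\ell(S)=\begin{cases}1+O(\ell^{-2})&c=0,\ \nu\ne2,\\ 1+\chi(\ell)/\ell+O(\ell^{-2})&c=0,\ \nu=2,\\ 1+O(\ell^{-1})&0<c<\nu,\\ O(1)&c\ge\nu,\end{cases}
\]
where $\chi$ is the character of $\Q(\sqrt{-\det S\det N})$, and $\beta_\ell(S)>0$ if $c<\nu$.
\end{lemma}

\begin{proof}
As $S$ ranges over all even forms over $\Z_\ell$, the $(x,\phi)$ form a compact set. At each of its points $x\oplus\phi$ is injective, so the Gram map is a submersion. This gives the first claim.

If $\ell\nmid 2\det N$, then $x\oplus\phi$ is injective modulo $\ell$ and the Gram map is smooth. So $\beta_\ell$ is the number of isometric injections of $S\oplus N$ in $\Lambda/\ell\Lambda$, divided by $\ell^{\dim O_{20}-\dim O_\nu}$. There are none if $c>\nu$, and some if $c<\nu$. By Witt's theorem they form at most one orbit of $O_{20}(\F_\ell)$. The stabiliser is an extension of an orthogonal group $O_{\nu-c}$ by a unipotent group, and has dimension $\dim O_\nu$. Finally, $|O_j(\F_\ell)|\ell^{-\dim O_j}$ is $1$ for $j=0$, is $2(1\mp1/\ell)$ for a split or nonsplit plane, and is $2+O(\ell^{-2})$ otherwise.
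\end{proof}

\subsection{Estimating the number of classes}

We now prove Proposition \ref{tail}. Put $D=p/n^2$, so that $(t_1\cdots t_k)^2\asymp D\gg1$. Both $B$ and $B^\top$ are isometries from the norm $|\cdot|$ to its dual, and so $|x^\top By|\le|x||y|$. We begin with three observations.

First, there are $O(n^{2k-3+\epsilon})$ possibilities for $\omega_B$. Indeed, $\Z^k$ has $O(n^{k-1+\epsilon})$ sublattices of index $n$, and by the elementary divisor theorem exactly $n^{k-1}$ alternating forms vanish on each. Every $\omega_B$ vanishes on at least $n$ of these sublattices, because a symplectic plane over $\Z/d$ has at least $d$ Lagrangian subgroups.

Second, we have
\begin{equation}\label{minima}
t_it_{k+1-i}\gg1\quad(1\le i\le k),\qquad t_1\gg p^{-k}.
\end{equation}
In a reduced basis $S$ is an integer matrix with $S_{ij}\ll t_it_j$. If the first bound failed, $S$ would contain an $i\times(k+1-i)$ block of zeros and be singular. If the second failed and $v$ were a shortest vector, the lattice vectors $(p\gamma_B)^jv$ with $0\le j<k$ would have all pairings zero. They would then span a totally isotropic $\gamma_B$-stable subspace. But every $\gamma_B$-stable rational subspace is nondegenerate, by (iii) and the irreducibility of $P_{\rm tr}$.

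It follows that $(t_1,\dots,t_k)$ lies in one of $O(\log^kp)$ dyadic boxes, and we fix one. If $t_k\ll1$, then $D\asymp1$ and there are $O(1)$ reduced matrices for each $\omega_B$, which is enough. So we may suppose that $t_k$ is large.

Third, some shortest nonzero vector $\xi$ of the dual lattice satisfies $B^{-\top}\xi\notin\Z^k$. Suppose not, and put $w=B^{-\top}\xi\in\Z^k$. Then $Bw=Sw-\xi$ is another shortest dual vector, and $B^{-\top}Bw=-\gamma_B^{-1}w$. The finite set of all such $w$ is therefore permuted by $-\gamma_B^{-1}$, so $w$ is fixed by a power of $\gamma_B$. Now (iii) gives $1\le w^\top Bw\le|w|^2\ll t_k^{-2}$, a contradiction.

Take a reduced basis of the dual lattice beginning with $\xi$, and use its dual basis in reverse order. Then $\xi$ is the last coordinate, and the class is represented by a matrix with
\begin{equation}\label{box}
B_{ij}\ll t_it_j,\qquad B^{-\top}\xi\notin\Z^k .
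\end{equation}
These conditions persist under $B\mapsto u^\top Bu$ for integral upper triangular unipotent $u$ with $|u_{ij}|\le t_j/t_i$. The resulting matrices are distinct, because $\Aut B$ preserves $H_B$ and is therefore finite. So each class contains $\gg\prod_{i<j}t_j/t_i$ matrices satisfying \eqref{box}.

To count these matrices, fix $\omega_B$ and the first $k-1$ columns. Let $B$ and $B+z\xi^\top$ be two completions, with $z\in\Z^k$, and put $y=B^{-1}z$. The determinants agree, so $y_k=0$. By \eqref{index}, the image of $B^{-1}\Z^k$ in $(\Q/\Z)^k$ has order $p$. By \eqref{box}, the last coordinate is nonzero on this image, and hence injective. Thus $y\in\Z^k$. The matrix $(B_{ij}/t_it_j)$ is bounded and has determinant $\asymp1$, so $y_i\ll t_k/t_i$. The number of completions is therefore $\ll\prod_it_k/t_i\asymp D^{-1}\prod_it_it_k$.

Using \eqref{minima}, we conclude that the number of classes in our dyadic box is
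\[
\ll n^{2k-3+\epsilon}D^{-1}\prod_{i,j}\max(1,t_it_j)\prod_{i<j}\frac{t_i}{t_j}\ \asymp\ n^{2k-3+\epsilon}D^{k-1}\prod_{i+j\le k}\frac{\max(1,t_it_j)}{t_jt_{k+1-j}} .
\]
Here $n^{2k-3}D^{k-1}=p^{k-1}/n$, and every factor of the last product is $O(1)$. If $t_1\ge1$, that product is $\prod_{i<j}t_i/t_j\ll1/Y$. If $t_1<1$, choose $j\le(k+1)/2$ with $t_jt_{k+1-j}\gg D^{1/k}$. Then $t_{k+1-j}\gg D^{1/2k}$, and the factor indexed by $(1,j)$ is $O(D^{-1/2k})$. This proves Proposition \ref{tail}.

\subsection{Matrices of determinant $p$}

Give $G=SL_k(\R)$ the Haar measure for which $SL_k(\Z)$ has covolume one. Write $\widetilde B=(\det B)^{-1/k}B$, and put $\eta_0=1/(4k^2)$. The following is a form of the equidistribution of Hecke points (see \cite{COU}). We include a proof because we need uniformity in the level.

\begin{lemma}\label{hecke}
Let $\Omega\subset G$ be a semialgebraic set of bounded complexity, whose elements have entries at most $Y\ge1$ in absolute value. Suppose that $p\nmid M$ and $\det B_0\equiv p\pmod M$, and put $h=(p^k-1)/(p-1)$. The number of integer matrices $B\equiv B_0\pmod M$ with $\det B=p$ and $\widetilde B\in\Omega$ is
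\[
\frac{h\vol\Omega}{|SL_k(\Z/M)|}+O(Y^{O(1)}p^{k-1-\eta_0}).
\]
\end{lemma}

\begin{proof}
The matrices $B\equiv B_0$ of determinant $p$ form $h$ cosets of the principal congruence subgroup $\Gamma(M)$. Averaging over them defines an operator on $L^2(\Gamma(M)\backslash G)$. This is the normalised Hecke operator at $p$ for $GL_k$, taken between two components of the adelic quotient of level $M$. On a representation with Satake parameters $\alpha_i$ the Hecke operator acts by $h^{-1}p^{(k-1)/2}\sum\alpha_i$.

Cuspidal representations satisfy $|\alpha_i|\le p^{1/2}$ \cite{JS}, and $|\alpha_i|\le p^{1/4}$ on $GL_2$ \cite{GJ}. By the description of the discrete spectrum in \cite{MW}, every representation in the $L^2$ spectrum of $GL_k$ other than a character therefore has $|\alpha_i|\le p^{(k-1)/2-1/4}$. So our operator has norm at most $kp^{-1/4}$ on functions of mean zero.

Let $\psi$ be the uniform probability density on the ball of radius $\rho$ about $1\in G$. Unfolding gives, for any integrable $f$,
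\[
\iint\psi(x)\psi(y)\sum_Bf(x^{-1}\widetilde By)\,dx\,dy=\frac{h\int f}{|SL_k(\Z/M)|}+O\big(p^{k-5/4}\rho^{1-k^2}\|f\|_1\big).
\]
We obtain upper and lower bounds for our count by taking $f$ to be the indicator function of $\Omega$ thickened or thinned by $O(\rho Y)$. These two sets differ in volume by $O(\rho Y^{O(1)})$, by the tube estimate for semialgebraic sets \cite{YC}. Choosing $\rho=p^{-\eta_0}$ completes the proof.
\end{proof}

Let $q(S)$ be the product of the primes modulo which $S$ has corank at least two. These are the only large primes at which $\beta_\ell$ can be far from $1$. They may be much too large for Lemma \ref{hecke}, and we handle them with Kloosterman sums.

\begin{lemma}\label{corank}
There is $\eta_1>0$ such that the following holds for $1\le Y,Z\le p^{\eta_1}$. The number of integer matrices $B$ with determinant $p$, entries at most $R=Yp^{1/k}$ in absolute value, and $q(S)>Z$ is $\ll Y^{O(1)}p^{k-1+\epsilon}Z^{-1/20}$.
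\end{lemma}

\begin{proof}
Put $j=k-1$, and write $B=\left(\begin{smallmatrix}C&v\\u^\top&*\end{smallmatrix}\right)$ with $C$ of size $j$. Let $\Delta=\det C$. As $p^{-j/k}\Delta$ is an entry of $\widetilde B^{-1}$, the condition $|\Delta|\le p^{j/k}Z^{-1/20}$ confines $\widetilde B$ to a set of volume $\ll Y^{O(1)}Z^{-1/20}$. Lemma \ref{hecke} disposes of these $B$. So we may assume that $p^{j/k}Z^{-1/20}<|\Delta|<p$, where the upper bound holds because $\eta_1$ is small.

Given $C$, the equation $\det B=p$ determines the corner entry, and requires that
\begin{equation}\label{hyperbola}
u^\top C^{-1}v\equiv-p/\Delta\pmod 1 .
\end{equation}
The left side is a perfect pairing between $\Z^j/C^\top\Z^j$ and $\Z^j/C\Z^j$. If \eqref{hyperbola} is soluble then both groups are cyclic, and in suitable coordinates it reads $xy\equiv-p\pmod\Delta$.

Let $\psi\ge0$ be a Schwartz function that is at least $1$ on $[-1,1]^j$, with $\widehat\psi$ compactly supported. For $\alpha\in\R^j$, let $\Sigma(\alpha)$ be the sum of $\psi(u/R)\psi(v/R)e^{2\pi i\alpha\cdot(u+v)}$ over the solutions of \eqref{hyperbola}. Poisson summation gives
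\[
\Sigma(\alpha)=\frac{R^{2j}}{\Delta^2}\sum_{\xi\in C^{-1}\Z^j}\ \sum_{\xi'\in C^{-\top}\Z^j}\widehat\psi(R(\xi-\alpha))\,\widehat\psi(R(\xi'-\alpha))\,\mathrm{Kl}(\xi,\xi'),
\]
where $\mathrm{Kl}$ is a Kloosterman sum of modulus $|\Delta|$. Weil's bound gives $\mathrm{Kl}(\xi,\xi')\ll|\Delta|^{1+\epsilon}\operatorname{ord}(\xi)^{-1/2}$, where the order is taken in $(\Q/\Z)^j$. Nonzero vectors of both lattices have length $\gg1/R$, so only $O(1)$ terms occur. Hence
\[
\Sigma(\alpha)\ll\Sigma_0:=R^{2j}p^{-j/k+\epsilon}Z^{1/20}
\]
for all $\alpha$. Moreover, $\Sigma(\alpha)\ll\Sigma_0Z^{-1/10}$ unless the last coordinate of $\alpha$ is within $O(1/R)$ of a fraction with denominator at most $Z^{1/5}$.

Let $s_j$ and $s_{j-1}$ be the leading minors of $C+C^\top$ of sizes $j$ and $j-1$, with $s_0=1$. They are coprime polynomials in the entries of $C$. Call $C$ bad if $s_j=0$, or if the product of the primes dividing both minors exceeds $Z^{1/2}$. In the second case this product has a prime factor greater than $Z^{1/4}$, or a divisor $d\in(Z^{1/4},Z^{1/2}]$. The first event has proportion $O(Z^{-1/4})$ by the geometric sieve \cite[Theorem 3.3]{Bh}. The second has proportion $\ll\sum_dd^{-2+\epsilon}$, by counting residue classes. So there are $O(R^{j^2}p^\epsilon Z^{-1/4})$ bad $C$, and each has $O(\Sigma_0)$ completions.

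If $C$ is not bad, then $q=q(S)$ is one of the $O(p^\epsilon)$ divisors of $s_j$. Let $w$ be the last row of the adjugate of $C+C^\top$. Its last entry is $s_{j-1}$. Up to sign $w\cdot(u+v)$ is a cofactor of $S$, so it is divisible by $q$. The number of completions with a given $q>Z$ is therefore at most $q^{-1}\sum_{y\bmod q}\Sigma(yw/q)$. The last coordinate of $yw/q$ is uniformly distributed on a subgroup of $\R/\Z$ of order at least $Z^{1/2}$. It is near a fraction as above for a proportion $\ll Z^{2/5}(Z^{-1/2}+R^{-1})\ll Z^{-1/10}$ of all $y$.

The total count is thus $\ll R^{j^2}p^\epsilon\Sigma_0Z^{-1/10}$. As $(j^2+j)/k=k-1$, this is the stated bound.
\end{proof}

\subsection{Proof of Proposition \ref{bulk}}

Let $\BB(Y)$ be the set of $B\in\BB$ for which $n(B)\le Y$, $\hgt(B)\le Y$, and $H_B$ is Minkowski reduced. For these $B$ the entries of $\widetilde B$ are $O(Y^2)$.

We first explain how to pass to integer matrices. For each of the $Y^{O(1)}$ possible forms $\omega$, with kernel of index $n^2$, choose an integer matrix $g$ with determinant $n$ and entries at most $n$ such that $\omega$ vanishes on $g\Z^k$. The map $B\mapsto g^\top Bg$ identifies the matrices with $\omega_B=\omega$ and $\det B=p/n^2$ with the integer matrices of determinant $p$ in certain residue classes modulo $n^2$. It preserves Haar measure on $G$ and the square class of $\det S$, and it cannot decrease $q(S)$. So Lemma \ref{corank} applies to $\BB(Y)$.

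In the same way, let $F$ be a function bounded by $1$ and invariant under adding $M$ times an integer matrix, where $M<p$. If the elements of $\Omega$ have entries $O(Y^2)$, Lemma \ref{hecke} gives
\begin{equation}\label{periodic}
\sum_{\substack{n(B)\le Y,\ n(B)^2\det B=p\\ \widetilde B\in\Omega}}F(B)=c(F)\vol\Omega+O\big((MY)^{O(1)}p^{k-1-\eta_0}\big),
\end{equation}
where $c(F)$ does not depend on $\Omega$.

We next replace $\Sing$ by a short sum of periodic functions. For squarefree $d$ put $b_d=\prod_{\ell\mid d}(\beta_\ell-1)$, and let
\[
\Sing_Z=\sum_{d\le Z}b_d\,(1-d/Z),\qquad Z=p^\zeta .
\]
Here $\zeta>0$ is a small constant, and $\eta$ will be small in terms of $\zeta$. By Lemma \ref{local}, $b_d$ has period $O(d)$, and $\sum_{d\le Z}|b_d|\ll p^\epsilon$.

\begin{lemma}\label{truncate}
There is $c_1>0$ such that $\sum_{B\in\BB(Y)}|\Sing(S)-\Sing_Z(S)|\ll Y^{O(1)}p^{k-1+\epsilon}Z^{-c_1}$.
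\end{lemma}

\begin{proof}[Proof for $\nu\ge3$]
By Lemma \ref{corank} we may assume that $q(S)\le Z^{1/2}$. Lemma \ref{local} then gives
\[
|\Sing-\Sing_Z|\le\sum_d|b_d|(d/Z)^{1/2}=Z^{-1/2}\prod_\ell\big(1+\ell^{1/2}|\beta_\ell-1|\big)\ll p^\epsilon(q(S)/Z)^{1/2}\le p^\epsilon Z^{-1/4}.\qedhere
\]
\end{proof}

We now compute the archimedean density. Let $G'\subset G$ be the set on which $S$ has signature $(k-2,2)$ and $\gamma_B$ has $k$ distinct eigenvalues on the unit circle. The definition of $H=H_B$ makes sense on $G'$, and we may write $B=H^{1/2}UH^{1/2}$ with $\det H=1$ and $U\in SO(k)$. Let $\varphi_1,\dots,\varphi_m$ be the angles of $U$. As $\gamma_B$ is conjugate to $-U^{-2}$, we have, up to order,
\[
1-\cos\theta_j=2\cos^2\varphi_j,\qquad 1+\cos\theta_j=2\sin^2\varphi_j .
\]
Outside a null set, the coordinates $(H,U)$ are subject only to the condition that exactly one $\cos\varphi_j$ is negative.

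At $H=1$ we have $U^{-1}dB=\frac12(1+\operatorname{Ad}U^{-1})dH+U^{-1}dU$, where the first term is symmetric and the second is skew. Haar measure is invariant under $B\mapsto g^\top Bg$. It is therefore a constant multiple of $\det(1+\operatorname{Ad}U\,|\operatorname{Sym}^2\R^k)\,dH\,dU$, with $dH$ and $dU$ the invariant measures. This determinant is proportional to
\[
\prod_{i<j}(\cos\varphi_i+\cos\varphi_j)^2\prod_j\cos^2\varphi_j\,(1+\cos\varphi_j)^{k-2m},
\]
while Weyl's density for $dU$ is $\prod_{i<j}(\cos\varphi_i-\cos\varphi_j)^2\prod_j(1-\cos\varphi_j)^{k-2m}$. Their product is proportional to \eqref{jacobi} with $\alpha=1$, whichever cosine is negative.

Let $\Omega_A\subset G'$ be the set on which $H$ is Minkowski reduced, $t_k/t_1\le Y$, and the angles of $\gamma_B$ lie in $A$. It is semialgebraic of bounded complexity. Since $\det(1-\gamma_B)$ is proportional to $\prod_j(1-\cos\theta_j)$, we obtain
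\begin{equation}\label{integral}
\int_{\Omega_A}\det(1-\gamma_B)^{(\nu-1)/2}\,dB=v(Y)\,\mu_{(\nu+1)/2}(A),
\end{equation}
with $v(Y)$ independent of $A$.

If $B\in\BB$ is not generic, then $\gamma_B$ has integral trace, or a repeated eigenvalue, or an eigenvalue other than $\pm1$ that is a root of unity of degree at most $k$. So $\widetilde B$ lies on a fixed hypersurface. The same is true of any $B$ in \eqref{periodic} with $\widetilde B\in G'$ that fails (iii). The points of $G'$ for which $H$ is on the boundary of the Minkowski domain also form a semialgebraic null set. By \eqref{periodic}, all these matrices number $O(Y^{O(1)}p^{k-1-\eta_0})$. This proves the last claim of Proposition \ref{bulk}, and allows us to include or omit them freely.

Every other class has exactly one reduced representative, and $\Aut B=\{\pm1\}$. Up to $O(p^{\lambda-\delta})$, Lemma \ref{truncate} and \eqref{detS} therefore turn the sum in Proposition \ref{bulk} into
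\[
\frac\kappa2\,p^{(\nu-1)/2}\sum_{d\le Z}(1-d/Z)\sum_{\widetilde B\in\Omega_A}n(B)^{1-\nu}\,b_d(S)\,\det(1-\gamma_B)^{(\nu-1)/2}.
\]
Write the last factor as an integral of indicator functions of the sets $\det(1-\gamma_B)>y$, and apply \eqref{periodic} and \eqref{integral}. The result is $\mathfrak c_p\,\mu_{(\nu+1)/2}(A)+O((YZ)^{O(1)}p^{\lambda-\eta_0+\epsilon})$, for some $\mathfrak c_p$ independent of $A$. The error is acceptable when $\zeta$ and $\eta$ are small. Proposition \ref{tail} gives $\mathfrak c_p\ll p^{\lambda+\epsilon}$.

It remains to prove that $\mathfrak c_p\gg p^{\lambda-\epsilon}$. Write $k=2h+i$ with $i\in\{1,2\}$, fix a large $z>2\det N$, and let $n=\prod_{\ell\le z}\ell^h$. We have $\Lambda\otimes\Z_\ell\simeq\HH^{10}$, and any even form of rank $j$ embeds primitively in $\HH^j$. As $r_0\le8$, we may embed $N$ primitively in $\HH^{10-i}$. Its orthogonal complement there has rank $k+\nu-2i\ge2h$. Let $B''+B''^\top$, with $B''$ integral, be the Gram matrix of a primitive sublattice of rank $2h$ of this complement. For $\ell\le z$ set
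\[
B_\ell=B'\oplus(B''+\ell^{-1}J),
\]
where $J$ is the standard symplectic matrix and $B'\in GL_i(\Z_\ell)$ is chosen so that $\det B_\ell=p/n^2$. The alternating form of $B_\ell$ has kernel of index $\ell^{2h}$. Embedding $B'+B'^\top$ in the remaining $\HH^i$ shows that $\beta_\ell(B_\ell+B_\ell^\top)>0$.

Consider the $B$ of determinant $p/n^2$ that are integral at all $\ell>z$, are congruent to $B_\ell$ modulo a fixed high power of each $\ell\le z$, and have $\widetilde B$ in a fixed small closed ball in the reduced part of $G'$. By Lemma \ref{hecke} there are $\gg_zp^{k-1}$ of them. For $\ell>z$, only $O(\ell^{k^2-3})$ matrices modulo $\ell$ give $S$ corank at least two. So by Lemma \ref{hecke} again, the proportion for which $q(S)$ has a prime factor in $(z,Z]$ is $O(1/z)+o(1)$. By Lemma \ref{corank}, the proportion with a larger prime factor is $o(1)$.

For $z$ large we are left with $\gg p^{k-1}$ generic classes for which every $\beta_\ell$ is positive and $\det S\asymp p$. For these, Lemma \ref{local} gives $\Sing(S)\gg p^{-\epsilon}$, where for $\nu=2$ we use Siegel's bound $L(1,\chi)\gg p^{-\epsilon}$. Hence $\mathfrak c_p\gg p^{\lambda-\epsilon}$, and Proposition \ref{bulk} is proved.

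\section{The proof when $\nu=2$}\label{twosect}

When $\nu=2$ the singular series contains the factor $L(1,\chi)$, and converges only conditionally. It can still be truncated unless $L(s,\chi)$ has a zero near the line $\operatorname{Re}s=1$. Few characters have such a zero, so we need to know that no single character occurs too often.

\begin{lemma}\label{square}
There is $\eta_2>0$ such that the number of $B\in\BB(Y)$ with $\det S$ in any given class of $\Q^\times/\Q^{\times2}$ is $\ll Y^{O(1)}p^{k-1-\eta_2}$.
\end{lemma}

\begin{proof}
We use the square sieve. As before, we may pass to integer matrices of determinant $p$ with entries at most $Y^{O(1)}p^{1/k}$. Let $\ell\nmid2p$. The function $\det S$ is not a square on the smooth variety $\det B=p$ over $\overline\F_\ell$, because on the line $\left(\begin{smallmatrix}1&x\\0&p\end{smallmatrix}\right)\oplus I_{k-2}$ it equals $2^{k-2}(4p-x^2)$. By the Lang-Weil bound, the mean of $(\frac{\det S}\ell)$ over the $\F_\ell$-points is $O(\ell^{-1/2})$.

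Let $\mathcal P$ be the set of primes in $[y,2y]$, where $y=p^{\eta_0/(2k^2+1)}$, and fix one $S_1$ with determinant in the given class. If $\det S$ is in that class, then $(\frac{\det S\det S_1}\ell)=1$ for all but $O(1)$ primes $\ell\in\mathcal P$. So our count is
\[
\ll|\mathcal P|^{-2}\sum_{\ell,\ell'\in\mathcal P}\Big|\sum_B\Big(\frac{\det S}{\ell\ell'}\Big)\Big|\ll Y^{O(1)}p^{k-1}\big(|\mathcal P|^{-1}+y^{-1}+y^{2k^2}p^{-\eta_0}\big),
\]
where $B$ now runs over all the integer matrices above and we have used Lemma \ref{hecke}. This gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{truncate} for $\nu=2$]
Put $c=\min(\eta_2/20,1/4)$. The conductor of $\chi$ is $O(p)$. By the zero density estimate \cite[Theorem 12.2]{Mo}, only $O(p^{9c+\epsilon})$ primitive characters of such conductor have a zero with $\operatorname{Re}s\ge1-c$ and $|\operatorname{Im}s|\le p$. By Lemma \ref{square}, they arise from $O(Y^{O(1)}p^{k-1-\eta_2/2})$ matrices $B$. We discard these, together with those for which $q(S)>Z^{1/2}$. This is permissible by Lemma \ref{corank}, since $\Sing$ and $\Sing_Z$ are always $O(p^\epsilon)$.

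For the remaining $B$, the Borel-Carath\'eodory and three circles theorems give $L(1+s,\chi)\ll p^\epsilon$ when $\operatorname{Re}s\ge-c/2$ and $|\operatorname{Im}s|\le p/2$. For $\operatorname{Re}s>0$, write
\[
\sum_db_dd^{-s}=\prod_\ell\big(1+(\beta_\ell-1)\ell^{-s}\big)=L(1+s,\chi)\,\Phi(s).
\]
Suppose that $\operatorname{Re}s\ge-c/2$. By Lemma \ref{local}, the Euler factor of $\Phi$ at $\ell$ is $1+O(\ell^{-3/2})$ if $\ell\nmid2\det N\det S$, is $O(\ell^{c/2})$ if $\ell\mid q(S)$, and is $O(1)$ otherwise. So $\Phi$ is holomorphic and $O(p^\epsilon q(S)^{c/2})$ in this half plane, and $L(1,\chi)\Phi(0)=\Sing$. In the formula
\[
\Sing_Z=\frac1{2\pi i}\int_{(c)}L(1+s,\chi)\,\Phi(s)\,\frac{Z^s\,ds}{s(s+1)},
\]
move the segment $|\operatorname{Im}s|\le p/2$ to the line $\operatorname{Re}s=-c/2$. We pick up the residue $\Sing$ at $s=0$, and obtain
\[
\Sing-\Sing_Z\ll p^\epsilon q(S)^{c/2}\big(Z^{-c/2}+Z^c/p\big)\ll p^\epsilon Z^{-c/4}.
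\]
This proves Lemma \ref{truncate}, and with it Theorem \ref{main}, in the remaining case.
\end{proof}

\end{document}
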